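\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\textnormal{\texttt{data}}}
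\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Universal gradient self-improvement]{Universal gradient self-improvement for\\ mixed local and nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove gradient self-improvement for parabolic systems with measurable coefficients whose diffusion is comparable to an arbitrary translation-invariant superposition of directional derivatives and jumps, with growth exponents ranging over an interval $[p,q]\subset(1,\infty)$. More precisely, the energy density of a weak solution $u\in L^m_{\loc}$, $m>\max\{q,2\}$, belongs locally to $L^{1+\eps}$, and $\eps$ depends neither on the dimension nor on the jump measure. No scaling, nondegeneracy or gap condition is imposed. The proof uses no reverse H\"older inequality and no intrinsic cylinders. It rests on a dimension-free div-curl lemma, which we derive from a random Hopf-Lax formula.
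\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Informal summary of results}

We study parabolic equations and systems whose diffusion is comparable, up to bounded measurable coefficients, to the first variation of an energy with density
\begin{equation}\label{e.model}
\int|e\cdot\nabla u(x)|^r\dd\mu(e,r)+\int|u(x+h)-u(x)|^r\dd\nu(h,r)\,.
\end{equation}
Here $\mu$ and $\nu$ are measures on $\R^d\times[p,q]$, subject only to the integrability that makes \eqref{e.model} finite for test functions. We ask for which $\mu$ and $\nu$ the energy density of a solution is integrable to a power larger than one.

For local elliptic problems, higher integrability goes back to Meyers \cite{Mey63}, Gehring \cite{Geh73} and Meyers and Elcrat \cite{ME75}. Giaquinta and Struwe \cite{GS82} treated parabolic systems with quadratic growth, and Kinnunen and Lewis \cite{KL00} those with $p$-growth, $p>2d/(d+2)$. The subcritical range was reached by B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL26}, for solutions in $L^m_{\loc}$ with $m>\max\{2,d(2-p)/p\}$. On the nonlocal side, Bass and Ren \cite{BR13} proved higher integrability of the energy density for stable-like operators. Kuusi, Mingione and Sire \cite{KMS15} found that differentiability improves as well; see \cite{Sch16,LS26} for elliptic equations with $p$-growth and \cite{ABES19a,MS26} for linear parabolic equations. For mixed operators, whose gradient regularity was developed in \cite{DM24}, the closest result is due to Nakamura \cite{Nak26}. He proved higher integrability of $\nabla u$ for equations modeled on $\partial_tu-\Delta_pu+(-\Delta_p)^su=0$ with $p>2d/(d+2)$.

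These results concern kernels comparable to a power of $|h|$. Their proofs use Sobolev-Poincar\'e inequalities or an interpolation scale adapted to that power. A general energy \eqref{e.model} comes with neither. It may be
\begin{enumerate}
\item[(i)] the energy of $-\Delta_{p_1}+(-\Delta_{p_2})^s$, with unrelated $p_1$, $p_2$ and $s$;
\item[(ii)] a superposition of fractional operators (see \cite{BGKL26}) with different growth exponents, whose orders accumulate at $0$ and $1$;
\item[(iii)] local in some variables and nonlocal in the others, with a different exponent in each direction;
\item[(iv)] given by a kernel of order zero, a lattice kernel, or a lacunary measure such as $\sum_{j\ge1}\delta_{\pm2^{-j}}$.
\end{enumerate}
A jump measure on the line with rationally independent atoms even reproduces a lattice of any dimension. Hence an exponent that is uniform in $\nu$ has to be dimension-free. Dimension-free Riesz transform bounds for jump generators are known \cite{LP04,JMP18}, but they are tied to quadratic energies.

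Our main result is that self-improvement holds for \emph{all} $\mu$ and $\nu$, with an exponent that depends on neither of them. To our knowledge this is new already for stationary scalar equations with a single exponent $p=q\ne2$.

\subsection{Hypotheses and statement of the main result}

Fix $d,N\ge1$, $1<p\le q<\infty$ and $\Lambda\ge1$, and set $\data:=(p,q,\Lambda,N)$. The dimension $d$ is not part of $\data$.
\begin{enumerate}
\item[(A1)] $\mu$ and $\nu$ are Borel measures on $\R^d\times[p,q]$, $\mu$ is finite, $\nu$ does not charge $\{h=0\}$, and
\[
\int|e|^r\dd\mu(e,r)+\int(1\wedge|h|)^r\dd\nu(h,r)<\infty\,.
\]
\end{enumerate}
Let $Z$ be the disjoint union of two copies of $\R^d\times[p,q]$, with the measure $\mathrm dz$ equal to $\mu$ on the first and to $\nu$ on the second. We call their points \emph{local directions} and \emph{jump directions}, and put
\[
\begin{aligned}
D_zu(x)&:=e\cdot\nabla u(x)\,, & h_z&:=0 &&\text{if $z=(e,r)$ is local}\,,\\
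D_zu(x)&:=u(x+h)-u(x)\,, & h_z&:=h &&\text{if $z=(h,r)$ is a jump}\,.
\end{aligned}
\]
The pair $(x,z)$ is an \emph{edge} with endpoints $x$ and $x+h_z$. For a nonnegative function $X$ on edges we write
\[
[X](x):=\frac12\int_Z\bigl(X(x,z)+X(x-h_z,z)\bigr)\dd z\,.
\]
The \emph{energy density} is $\Gamma[u]:=[\,|Du|^r\,]$. It equals \eqref{e.model} when $\nu$ is symmetric. We define $\Gamma_B[u]$ in the same way, keeping only the edges with both endpoints in $B$.

Let $\Omega\subset\R^d$ be open and $\Omega_T:=\Omega\times(0,T)$. We consider $\R^N$-valued solutions of
\begin{equation}\label{maineq}
\partial_tu+D^*\ba=0\quad\text{in }\Omega_T\,,
\end{equation}
where $D^*$ is the formal adjoint of $D$. The flux $\ba=\ba(x,t,z)\in\R^N$ is measurable and may depend on $u$ in any way. The inhomogeneity is a measurable function $\ff(x,t,z)\ge0$, and $f:=[\ff]$.
\begin{enumerate}
\item[(A2)] For almost every $(x,t)$ and almost every jump direction $z$,
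\[
\ba\cdot D_zu\ge\Lambda^{-1}|D_zu|^r-\ff\,,\qquad|\ba|^{r'}\le\Lambda|D_zu|^r+\ff\,.
\]
\item[(A3)] For almost every $(x,t)$, the same two inequalities hold after integration over all local directions.
\end{enumerate}
For a cylinder $Q_R=B_R(x_0)\times(t_0-R^2,t_0+R^2)$ we set
\[
k_R:=1+R^{-2}+\int\Bigl(\frac{|e|}R\Bigr)^r\dd\mu+\int\Bigl(1\wedge\frac{|h|}R\Bigr)^r\dd\nu\,.
\]

\begin{theorem}[Gradient higher integrability]\label{t.local}
Let $m>\max\{q,2\}$ and $\sigma>0$. There exist $\eps>0$ and $C<\infty$, depending only on $\data$, $m$ and $\sigma$, with the following property. Assume \textup{(A1)--(A3)}, and let $u$ be a weak solution of \eqref{maineq} in the sense of Definition~\ref{d.weak}. If $u\in L^m_{\loc}(\Omega_T)$ and $f\in L^{1+\sigma}_{\loc}(\Omega_T)$, then for every $Q_R\Subset\Omega_T$,
\begin{equation}\label{e.local}
\int_{Q_{R/2}}\Gamma_{B_{R/2}}[u]^{1+\eps}\dd x\dd t\le Ck_R^4\int_{Q_R}\bigl(1+\Gamma[u]+|u|^m+f^{1+\sigma}\bigr)\dd x\dd t\,.
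\end{equation}
\end{theorem}

On the whole space the lower-order terms disappear. We also control half a time derivative, through
\[
\Theta[u](x,t):=\frac1{2\pi}\int_\R\frac{|u(x,t+y)-u(x,t)|^2}{y^2}\dd y\,.
\]

\begin{theorem}[Global estimate]\label{t.global}
There exist $\eps_0>0$ and $C<\infty$, depending only on $\data$, with the following property. Assume \textup{(A1)--(A3)}, and let $u\in L^2(\R^{d+1})$ be a weak solution in $\R^{d+1}$ with $\Gamma[u],f\in L^1(\R^{d+1})$. Then for $0<\eps\le\eps_0$,
\[
\int_{\R^{d+1}}\bigl(\Gamma[u]+\Theta[u]\bigr)^{1+\eps}\dd x\dd t\le C\int_{\R^{d+1}}f^{1+\eps}\dd x\dd t\,.
\]
\end{theorem}

For example, let $p_1,p_2>1$ and $s\in(0,1)$, and consider the scalar equation
\begin{equation}\label{e.mixed}
\partial_tu-\nabla\cdot\mathbf A(x,t,u,\nabla u)+\cL_{s,p_2}u=-\nabla\cdot\bigl(|F|^{p_1-2}F\bigr)\,.
\end{equation}
Here $\mathbf A\cdot\xi\ge\Lambda^{-1}|\xi|^{p_1}$ and $|\mathbf A|\le\Lambda|\xi|^{p_1-1}$. The operator $\cL_{s,p_2}$ is the fractional $p_2$-Laplacian with a symmetric measurable kernel $\mathbb K$ such that $\Lambda^{-1}\le\mathbb K(x,y,t)|x-y|^{d+sp_2}\le\Lambda$.

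\begin{corollary}\label{c.mixed}
Suppose that $p_1>\frac{2d}{d+2}$ or $p_2>\frac{2d}{d+2s}$, and that $F\in L^{p_1(1+\sigma)}_{\loc}(\Omega_T)$ for some $\sigma>0$. Let
\[
u\in L^\infty(0,T;L^2(\Omega))\cap L^{p_1}(0,T;W^{1,p_1}_{\loc}(\Omega))\cap L^{p_2}(0,T;W^{s,p_2}_{\loc}(\Omega))
\]
be a weak solution of \eqref{e.mixed} with $|u|^{p_2}(1+|x|)^{-d-sp_2}\in L^1(\R^d\times(0,T))$. Then $\nabla u\in L^{p_1(1+\eps)}_{\loc}(\Omega_T)$ for some $\eps>0$. If $u$ is locally bounded, the restriction on $p_1,p_2$ is not needed, and $\eps$ depends only on $p_1,p_2,\Lambda,\sigma$.
\end{corollary}

The case $p_1=p_2$ gives the higher integrability proved in \cite{Nak26}, although the quantitative estimates there have a different form from \eqref{e.local}.

\begin{remark}
Some extra integrability of $u$ is necessary in Theorem~\ref{t.local}. If $\partial_tu=u(x+1,t)-2u(x,t)+u(x-1,t)$ and the initial datum $u_0\in L^2(\R)$ vanishes outside $(0,1)$, then $\Gamma[u]=c(t)u_0^2$ on $(0,1)$ with $c(t)>0$. Translation invariance of the reference energy cannot be dropped either: solutions of $(wu')'=0$ have energy density $c/w$. Finally, we do not claim a gain of spatial differentiability as in \cite{KMS15}, since our class contains the local equations, for which it fails.
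\end{remark}

\subsection{An overview of the approach}

We want to test the equation with a function whose gradient is close to $\Gamma[u]^\eps Du$. For local elliptic equations such functions come from the Hodge decomposition \cite{IS94} or from Lipschitz truncation \cite{Lew93}. Our substitute is built in three steps.

First, we truncate $u$ by almost minimizing $\int\Gamma[v]+\lambda|\{v\ne u\}|$, a functional of Alt-Caffarelli type \cite{AC81}. The core of the paper is Proposition~\ref{p.tail}, which shows that the energy of such a minimizer cannot concentrate far above the level $\lambda$. This is where translation invariance is essential.

Second, we truncate successively at a geometric sequence of levels and add up the remainders. The use of many levels is reminiscent of Keith and Zhong \cite{KZ08}. The outcome is a div-curl lemma in the spirit of \cite{CLMS93}, with constants depending only on $p$ and $q$ (Theorem~\ref{t.divcurl}).

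Third, we treat time as one more family of jump directions, with quadratic growth and order $1/2$. This uses Kaplan's factorization of $\partial_t$ through the Hilbert transform \cite{Kap66}, which was applied to the self-improvement of linear systems in \cite{ABES19b}. Since the div-curl lemma allows different exponents in different directions, the mismatch between the spatial and temporal homogeneities causes no difficulty.

\subsection{Random geometry}

We briefly motivate the main construction. The class $\{\Gamma[v]\le\lambda\}$ is in general not the Lipschitz class of a metric, so McShane's envelope is not available. However,
\begin{equation}\label{e.price}
b_+^r=\int_0^\infty(b-c)_+\,r(r-1)c^{r-2}\dd c\,.
\end{equation}
Suppose that a traveler is offered jumps $h$ at prices $c$, at the rate $r(r-1)c^{r-2}\dd c\dd\nu$. He may accept or refuse each offer, pays $\lambda$ per unit time, and collects the value of $v$ where he stops. Let $U$ be his best payoff in hindsight. By \eqref{e.price}, the offers raise $U$ at the mean rate $\int(U(x+h)-U(x))_+^r\dd\nu$, while time lowers it at a rate of at most $\lambda$. Stationarity therefore bounds the first quantity by $\lambda$.

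The danger is that a narrow peak of $v$ raises $U$ on a very large set. We therefore let a journey of total cost $\ell$ collect only a minorant $\psi\le v$ whose nonlinear Laplacian is bounded below by a small multiple of $-\lambda/\ell$. Such a bound survives translations and maxima, and it controls the energy of the envelope.

This idea was suggested by Petridis' proof of Pl\"unnecke's inequality \cite{Pet12}, and by the fact that the Hopf-Lax semigroup preserves Laplacian bounds under nonnegative Ricci curvature \cite{MS21}. The minorants solve obstacle problems, which have recently served as a dimension-free substitute for the Calder\'on-Zygmund decomposition in \cite{OSS26}.

\subsection{Outline of the paper}

Section~\ref{s.prelim} collects notation and standard tools. Section~\ref{s.tail} contains the estimate for minimizers, and Section~\ref{s.divcurl} the div-curl lemma. Theorems~\ref{t.local} and \ref{t.global} and Corollary~\ref{c.mixed} are proved in Section~\ref{s.proof}.

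\section{Preliminaries}\label{s.prelim}

\subsection{Notation}

We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $r':=r/(r-1)$. The symbol $\iint$ denotes integration over all edges. We set
\[
\cE(u):=\int\Gamma[u]=\iint|Du|^r\,,\qquad\Gamma^*[G]:=[\,|G|^{r'}\,]\,.
\]
In Sections~\ref{s.divcurl} and \ref{s.proof} we allow $Z$ to contain one further direction $\dagger$ of mass one, with $D_\dagger u:=u$, $h_\dagger:=0$ and its own exponent.

An edge \emph{meets} a set $S$ if one of its endpoints lies in $S$. For $X\ge0$,
\begin{equation}\label{e.meet}
\iint_{\{\text{edges meeting }S\}}X\le2\int_S[X]\,.
\end{equation}
Given $\eps\in(0,1]$, $L>0$ and a function $g\ge0$, we put
\[
\omega(b):=(b\wedge L)^\eps\,,\qquad W_g(x,z):=\omega\bigl(g(x)\vee g(x+h_z)\bigr)\,,\qquad I(g):=\int g\,\omega(g)\,.
\]
No constant will depend on $L$ unless we say so. For $X\ge0$, $a,b\ge0$ and $\eta\in(0,1]$,
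\begin{gather}
\int\omega(g)[X]\le\iint W_gX\le2\int\omega(g)[X]\,,\label{e.edge}\\
a\,\omega(b)\le\eta\,b\,\omega(b)+\eta^{-1}a\,\omega(a)\,.\label{e.young}
\end{gather}
For \eqref{e.young}, distinguish the cases $a\le\eta b$ and $a>\eta b$. The constants $C_\eta$ in Young's inequality are uniform for $r\in[p,q]$.

\subsection{Functional spaces}

Consider directions in $\R^n$ satisfying (A1). The space $\mathbb L^r$ of functions on edges with $\iint|X|^r<\infty$ is a reflexive Banach space with dual $\mathbb L^{r'}$, and $X_j\to0$ in it if and only if $\iint|X_j|^r\to0$; see \cite[Chapter 3]{DHHR11}. Translations in $x$ act continuously on it. We let
\[
\cV:=\{u\in L^2(\R^n):Du\in\mathbb L^r\}\,,
\]
where local derivatives are understood as distributions.

\begin{lemma}\label{l.density}
Every $u\in\cV$ is the limit in $\cV$ of bounded functions $u_j$ with $|\{u_j\ne0\}|<\infty$ and $|Du_j|\le|Du|$. Moreover, $C_c^\infty(\R^n)$ is dense in $\cV$.
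\end{lemma}

\begin{proof}
Take $u_j:=\operatorname{sgn}(u)\bigl((|u|-1/j)_+\wedge j\bigr)$ and use dominated convergence. Now let $u$ be bounded with $|\{u\ne0\}|<\infty$, and let $\chi_R:=\chi(\cdot/R)$ be a standard cutoff. Then
\[
|D((1-\chi_R)u)|\le(1-\chi_R(x+h_z))|Du|+|u(x)|\,|D\chi_R|\,,
\]
where the last term is absent for $\dagger$. Both terms tend to zero in $\mathbb L^r$ as $R\to\infty$, by (A1). It remains to mollify.
\end{proof}

\subsection{Some elementary tools}

The first two lemmas are \cite{Eke74} and \cite[Lemma 6.1]{Giu03}.

\begin{lemma}[Ekeland's principle]\label{l.ekeland}
Let $J\ge0$ be continuous on a complete metric space $(X,\operatorname{dist})$, and let $u\in X$ and $\kappa>0$. There is $v\in X$ such that $J(v)+\kappa\operatorname{dist}(u,v)\le J(u)$ and $J(v)\le J(w)+\kappa\operatorname{dist}(v,w)$ for all $w\in X$.
\end{lemma}

\begin{lemma}\label{l.iteration}
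If $\Phi:[R/2,R]\to[0,\infty)$ is bounded and $\Phi(R_1)\le\frac12\Phi(R_2)+A\bigl(\frac R{R_2-R_1}\bigr)^\alpha$ whenever $R_1<R_2$, then $\Phi(R/2)\le C(\alpha)A$.
\end{lemma}

Let $\cM$ be the Hardy-Littlewood maximal operator on $\R$, and let $H$ be the Hilbert transform with symbol $i\operatorname{sgn}\xi$.

\begin{lemma}\label{l.weights}
Let $0<\eps\le1/4$ and $0\le\psi_1,\psi_2\in L^1(\R)$, and set $g_i:=(\cM\sqrt{\psi_i})^2$ and $W:=\omega(g_1\vee g_2)$. Then $\psi_i\le g_i\in L^1(\R)$ and $I(g_i)\le CI(\psi_i)$. Moreover, for real $\phi$ in $L^r(\R)$, $r\in[p,q]$, and in $L^2(\R)$, respectively,
\begin{equation}\label{e.hilbert}
\int W|H\phi|^r\le C(p,q)\int W|\phi|^r\,,\qquad\Bigl|\int W\phi\,H\phi\Bigr|\le C\eps\int W\phi^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi_i:=\sqrt{\psi_i}$ and $\Psi(b):=b^2\omega(b^2)$, so that $\Psi'(b)\le4b\,\omega(b^2)$. The weak-type bound $|\{\cM\phi_i>b\}|\le Cb^{-1}\int_{\{\phi_i>b/2\}}\phi_i$ gives
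\[
I(g_i)=\int\Psi(\cM\phi_i)\le C\int\phi_i\int_0^{2\phi_i}\omega(b^2)\dd b\le CI(\psi_i)\,.
\]
Also $g_i\in L^1$, because $\cM$ is bounded on $L^2$.

We may assume $W\not\equiv0$. By the Coifman-Rochberg theorem, each $g_i^{1/4}$ vanishes or is an $A_1$ weight with an absolute constant. Hence $w:=((g_1\vee g_2)\wedge L)^{1/4}$ and $W=w^{4\eps}$ are $A_1$ weights with an absolute constant. The first inequality in \eqref{e.hilbert} is then the Hunt-Muckenhoupt-Wheeden theorem; see \cite[Chapter 7]{Gra14} for both results.

For the second we argue as in \cite{CRW76}. For complex $|\zeta|\le1$ the weights $w^{\operatorname{Re}\zeta}$ are uniformly in $A_2$. Thus $T_\zeta:=w^{\zeta/2}Hw^{-\zeta/2}$ is a bounded analytic family on $L^2$, and $\|T_{4\eps}-H\|\le C\eps$ by Schwarz's lemma. Since $H$ is antisymmetric, $\tilde\phi:=W^{1/2}\phi$ satisfies $\int W\phi H\phi=\int\tilde\phi\,(T_{4\eps}-H)\tilde\phi$.
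\end{proof}

\subsection{Weak formulation}

\begin{definition}\label{d.weak}
A measurable $u:\R^d\times(0,T)\to\R^N$ is a \emph{weak solution} of \eqref{maineq} if $u$, $\Gamma[u]$ and $f$ belong to $L^1_{\loc}(\Omega_T)$ and
\begin{equation}\label{e.weak}
-\int u\cdot\partial_t\varphi+\iint\ba\cdot D\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega_T;\R^N)\,.
\end{equation}
Here and below the integrals include time. Solutions in $\R^{d+1}$ are defined in the same way.
\end{definition}

The second integral converges by \eqref{e.meet}, since (A2) and (A3) give $\Gamma^*[\ba]\le\Lambda\Gamma[u]+f$.

\section{Energy concentration for minimizers}\label{s.tail}

In this section $\G$ is a second countable locally compact abelian group with Haar measure $|\cdot|$. A \emph{finite structure} on $\G$ is a finite measure space $Z$ of jump directions, with measurable $h_z\in\G$ and $r=r_z\in[p,q]$. Functions are scalar, and $C$ depends only on $p$ and $q$.

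Let $\nu$ be the image of $\mathrm dz$ under $z\mapsto(h_z,r_z)$, symmetrized under $h\mapsto-h$. With $D_hv:=v(\cdot+h)-v$, we have $\Gamma[v]=\int|D_hv|^r\dd\nu$. Define
\[
\Gamma^+[v]:=\int(D_hv)_+^r\dd\nu\,,\qquad\cL v:=-2\int r|D_hv|^{r-2}D_hv\dd\nu\,.
\]
Then $\Gamma[v]=\Gamma^+[v]+\Gamma^+[-v]$ and $\cE(v)=2\int\Gamma^+[v]$. We work in $\cB:=L^1(\G)\cap L^\infty(\G)$, with bounded Borel representatives. On this space $\cE$ is finite and convex, and $\cL v$ is its first variation. Convexity of $|\cdot|^r$ also gives
\begin{equation}\label{e.submod}
\cE(v\vee w)+\cE(v\wedge w)\le\cE(v)+\cE(w)\,.
\end{equation}
The operator $\cL$ commutes with translations and is unchanged by adding constants. Moreover,
\begin{equation}\label{e.touch}
v\ge w\ \text{ on }\G\quad\text{and}\quad v(x)=w(x)\qquad\Longrightarrow\qquad\cL v(x)\le\cL w(x)\,.
\end{equation}

\begin{definition}
Let $\kappa>0$. A function $v\in\cB$ is \emph{$\kappa$-minimal} if $\cE(v)\le\cE(w)+\kappa|\{w\ne v\}|$ for all $w\in\cB$.
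\end{definition}

\begin{lemma}\label{l.exist}
For $u\in\cB$ and $\kappa>0$ there is a $\kappa$-minimal $v$ with $\|v\|_\infty\le\|u\|_\infty$ and $\cE(v)+\kappa|\{v\ne u\}|\le\cE(u)$.
\end{lemma}

\begin{proof}
The functions $w$ with $\|w\|_\infty\le\|u\|_\infty$ and $|\{w\ne u\}|<\infty$ form a complete metric space for the distance $|\{w_1\ne w_2\}|$. The energy is Lipschitz on it, by \eqref{e.meet}. Apply Lemma~\ref{l.ekeland}. Other competitors can be truncated at $\pm\|u\|_\infty$, which increases neither their energy nor their distance to $v$.
\end{proof}

The aim of this section is the following estimate.

\begin{proposition}\label{p.tail}
If $v$ is $\kappa$-minimal, then for every $t>0$,
\[
\int(\Gamma[v]-t)_+\le C\Bigl(\frac\kappa t\Bigr)^{1/3}\cE(v)\,.
\]
\end{proposition}

For the rest of the section we fix a $\kappa$-minimal $v$ and $M_0>0$ with $|v|\le M_0$. We may assume $\nu\ne0$.

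\subsection{Obstacle problems}

\begin{lemma}\label{l.obstacle}
For $K\in2^{\mathbb Z}$ there are functions $\psi_K\in\cB$, nondecreasing in $K$, such that $-M_0\le\psi_K\le v$, $\cL\psi_K\le K$ almost everywhere, and
\begin{equation}\label{e.spike}
\Bigl|\Bigl\{\sup_KK(v-\psi_K)>t\Bigr\}\Bigr|\le\frac4t\,e^{-t/(2\kappa)}\cE(v)\qquad\text{for all }t>0\,.
\end{equation}
\end{lemma}

\begin{proof}
We minimize $J_K(\psi):=\cE(\psi)+K\int(v-\psi)$ over $\psi\in\cB$ with $\psi\le v$. By truncation we may restrict to $\psi\ge-M_0$. A minimizing sequence is then bounded in $L^1\cap L^\infty$, so Mazur's and Fatou's lemmas give a minimizer $\psi_K$. Downward perturbations show that $\cL\psi_K\le K$. If $K<K'$, compare $\psi_K$ with $\psi_K\wedge\psi_{K'}$ and $\psi_{K'}$ with $\psi_K\vee\psi_{K'}$. Adding the two inequalities and using \eqref{e.submod}, we get $(K'-K)\int(\psi_K-\psi_{K'})_+\le0$. This proves monotonicity.

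Set $w_K:=v-\psi_K$. We have $0\le\min J_K\le\cE(v)$ and $\min J_{K/2}\le\min J_K-\frac K2\int w_K$. Telescoping yields
\begin{equation}\label{e.telescope}
\sum_KK\int w_K\le2\cE(v)\,.
\end{equation}
For $b>0$ let $\phi:=(w_K-b)_+$. Applying \eqref{e.submod} to $v$ and $\psi_K+b$ gives
\[
\cE(v-\phi)+\cE(\psi_K+\phi)\le\cE(v)+\cE(\psi_K)\,.
\]
Since $\psi_K+\phi\le v$, we also have $\cE(\psi_K+\phi)\ge\cE(\psi_K)+K\int\phi$. Hence $\cE(v-\phi)\le\cE(v)-K\int\phi$, and $\kappa$-minimality implies
\[
K\int(w_K-b)_+\le\kappa|\{w_K>b\}|=-\kappa\frac{\mathrm d}{\mathrm db}\int(w_K-b)_+\qquad\text{for a.e. }b\,.
\]
Thus $\int(w_K-b)_+\le e^{-Kb/\kappa}\int w_K$. With $b=t/(2K)$ we obtain $|\{Kw_K>t\}|\le2t^{-1}e^{-t/(2\kappa)}K\int w_K$. Now sum over $K$ and use \eqref{e.telescope}.
\end{proof}

\subsection{The random Hopf-Lax formula}

\begin{lemma}\label{l.hopflax}
Let $\lambda>0$, $\alpha\in(0,1]$ and $\Sigma:=\{\sup_KK(v-\psi_K)>\alpha^2\lambda/2\}$. There is a random function $U$, with values in $\cB$, such that
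\begin{align}
\E\,\Gamma^+[U](x)&\le2^q\lambda\qquad\text{for every }x\in\G\,,\label{e.U1}\\
\E\,\cE(U)&\le(1+C\alpha)\cE(v)+C\lambda|\Sigma|\,,\label{e.U2}\\
\lambda\,\E|\{U\ne v\}|&\le C\cE(v)+\lambda|\Sigma|\,.\label{e.U3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Random paths.} The measure $r(r-1)c^{r-2}\dd c\dd\nu(h,r)$, restricted to $0<c<2M_0$, has a finite mass, which we call $1/\tau$. Let $(h_i,c_i)_{i\ge1}$ be independent samples of $(h,c)$ from its normalization.

A \emph{path} is a pair $\gamma=(n,S)$ with $n\ge0$ and $S\subset\{1,\dots,n\}$. Its displacement and its cost are
\[
h_\gamma:=\sum_{i\in S}h_i\,,\qquad\ell_\gamma:=n\lambda\tau+\sum_{i\in S}c_i\,.
\]
Let $Y$ be a function of $x$ and of the samples, with $|Y|\le M_0$. We denote by $Y'$ the same function of the shifted samples $(h_{i+1},c_{i+1})_{i\ge1}$. For $\rho\ge1$, put
\[
T_\rho Y(x):=Y'(x)\vee\bigl(Y'(x+h_1)-\rho c_1\bigr)=Y'(x)+\bigl(D_{h_1}Y'(x)-\rho c_1\bigr)_+\,.
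\]
The function $Y'$ has the law of $Y$ and is independent of $(h_1,c_1)$. Hence \eqref{e.price} gives, for every $x$,
\begin{equation}\label{e.stationary}
\E\,(T_\rho Y-Y)(x)=\rho\tau\,\E\,\Gamma^+[Y/\rho](x)\,.
\end{equation}

\emph{Step 2: The regularized envelope.} For $\ell>0$ let $K(\ell)$ be the power of two in $(\alpha\lambda/(2\ell),\alpha\lambda/\ell]$. Set $K(0):=\infty$ and $\psi_\infty:=v$. For $\rho\ge1$ define
\[
V_\rho(x):=\max_\gamma\bigl\{\psi_{K(\ell_\gamma)}(x+h_\gamma)-\rho\ell_\gamma\bigr\}\,.
\]
The path with $n=0$ shows that $v\le V_\rho\le M_0$. Only the finitely many paths with $n\rho\lambda\tau<2M_0$ matter, so $V_\rho=v$ for large $\rho$. If $V_\rho(x)>v(x)$, then $v(x+h_\gamma)-v(x)>\lambda\tau$ for one of these paths. Therefore $|\{V_\rho>v\}|$ and $\cE(V_\rho)$ have deterministic bounds.

Remove the first step from a path with $n\ge1$. This gives a path for the shifted samples, with smaller cost. Since $\psi_{K(\ell)}$ is nonincreasing in $\ell$, we find $V_\rho\le v\vee(T_\rho V_\rho-\rho\lambda\tau)$. As $T_\rho V_\rho\ge v$, it follows that
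\begin{equation}\label{e.Vrec}
T_\rho V_\rho-V_\rho\ge(T_\rho V_\rho-v)\wedge\rho\lambda\tau\ge0\,,
\end{equation}
and the left side is at least $\rho\lambda\tau$ on $\{V_\rho>v\}$. Integrating \eqref{e.stationary} in $x$, we obtain
\begin{equation}\label{e.Vmeasure}
\lambda\,\E|\{V_\rho>v\}|\le\tfrac12\E\,\cE(V_\rho/\rho)\le\tfrac12\rho^{-p}\,\E\,\cE(V_\rho)\,.
\end{equation}

\emph{Step 3: The energy of the envelope.} Fix the samples. Let $V_\rho(x)>v(x)$, and let $\gamma$ be a maximizing path at $x$. The function $\psi_{K(\ell_\gamma)}(\cdot+h_\gamma)-\rho\ell_\gamma$ touches $V_\rho$ from below at $x$. By \eqref{e.touch} and Lemma~\ref{l.obstacle}, for almost every such $x$,
\[
\cL V_\rho(x)\le K(\ell_\gamma)\le\frac{\alpha\lambda}{\ell_\gamma}\,.
\]
Using the same path in the definition of $V_{2\rho}$ gives $0\le V_\rho(x)-V_{2\rho}(x)\le\rho\ell_\gamma$. On $\{V_\rho=v\}$ this difference vanishes. Hence, by convexity,
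\[
\cE(V_\rho)-\cE(V_{2\rho})\le\int\cL V_\rho\,(V_\rho-V_{2\rho})\le\alpha\lambda\rho\,|\{V_\rho>v\}|\,.
\]
Taking expectations and inserting \eqref{e.Vmeasure}, we get
\[
\E\,\cE(V_\rho)\le\bigl(1-\tfrac\alpha2\rho^{1-p}\bigr)^{-1}\E\,\cE(V_{2\rho})\le\exp\bigl(\alpha\rho^{1-p}\bigr)\,\E\,\cE(V_{2\rho})\,.
\]
We iterate along $\rho=1,2,4,\dots$. Since $p>1$, the exponents are summable, and
\begin{equation}\label{e.Venergy}
\E\,\cE(V_1)\le(1+C\alpha)\cE(v)\,.
\end{equation}

\emph{Step 4: The competitor.} From now on $\rho:=1+\alpha$. Let $\tilde v:=v$ outside $\Sigma$ and $\tilde v:=-M_0$ on $\Sigma$, and define
\[
U(x):=\max_\gamma\bigl\{\tilde v(x+h_\gamma)-\rho\ell_\gamma\bigr\}\,.
\]
Outside $\Sigma$ we have $v-\psi_{K(\ell)}\le\alpha^2\lambda/(2K(\ell))\le\alpha\ell$. Thus $\tilde v-\rho\ell\le\psi_{K(\ell)}-\ell$ everywhere, and $\tilde v\le U\le V_1$. In particular $\{U\ne v\}\subset\Sigma\cup\{V_1>v\}$. So $U\in\cB$, and \eqref{e.U3} follows from \eqref{e.Vmeasure} and \eqref{e.Venergy}.

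Removing the first step of a path now gives the identity $U=\tilde v\vee(T_\rho U-\rho\lambda\tau)$, that is,
\[
T_\rho U-U=(T_\rho U-\tilde v)\wedge\rho\lambda\tau\,.
\]
By \eqref{e.stationary}, $\E\,\Gamma^+[U/\rho]\le\lambda$ everywhere. This proves \eqref{e.U1}. Outside $\Sigma$ we use $T_\rho U\le T_1V_1$ and \eqref{e.Vrec} to find
\[
T_\rho U-U\le\rho\bigl((T_1V_1-v)\wedge\lambda\tau\bigr)\le\rho\,(T_1V_1-V_1)\,.
\]
Hence $\E\,\Gamma^+[U/\rho]\le\E\,\Gamma^+[V_1]$ outside $\Sigma$. Integration yields $\E\,\cE(U)\le\rho^q\bigl(\E\,\cE(V_1)+2\lambda|\Sigma|\bigr)$, and \eqref{e.U2} follows from \eqref{e.Venergy}.
\end{proof}

\subsection{Proof of Proposition~\ref{p.tail}}

For $a,b\in\R$ let $\Delta_r(a,b):=\frac12|a|^r+\frac12|b|^r-|\frac{a+b}2|^r\ge0$. This function is nonincreasing in $b$ for $b\le a$. If $a>0$ and $b\le a/2$, it is therefore at least $a^r\Delta_r(1,\frac12)\ge a^r/C$. So $a_+^r\le2^qb_+^r+C\Delta_r(a,b)$ in all cases, and
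\begin{equation}\label{e.defect}
\Gamma^+[v]\le2^q\Gamma^+[U]+C\Delta\,,\qquad\Delta:=\tfrac12\Gamma[v]+\tfrac12\Gamma[U]-\Gamma\bigl[\tfrac{v+U}2\bigr]\ge0\,.
\end{equation}
Comparing $v$ with $(v+U)/2$ gives
\[
\int\Delta\le\tfrac12\bigl(\cE(U)-\cE(v)\bigr)+\kappa|\{U\ne v\}|\,.
\]
Let $M\ge1$, and apply Lemma~\ref{l.hopflax} with $\lambda=M\kappa$ and $\alpha=M^{-1/3}$. By \eqref{e.spike},
\[
\lambda|\Sigma|\le8M^{2/3}e^{-M^{1/3}/4}\cE(v)\le CM^{-1/3}\cE(v)\,.
\]
Hence \eqref{e.U2} and \eqref{e.U3} yield $\E\int\Delta\le CM^{-1/3}\cE(v)$. Taking expectations in \eqref{e.defect} and using \eqref{e.U1}, we conclude that
\[
\int(\Gamma^+[v]-4^qM\kappa)_+\le CM^{-1/3}\cE(v)\,.
\]
The same holds for $-v$, which is also $\kappa$-minimal. This proves the claim for $t\ge2\cdot4^q\kappa$. For smaller $t$ it is trivial. \qed

\section{A div-curl lemma}\label{s.divcurl}

\subsection{Approximate gradients}

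We first show that, for a finite structure, the field $W_gDu$ is close to a gradient.

\begin{proposition}\label{p.gradient}
For every $\delta>0$ there is $\eps_0(\delta,p,q)>0$ with the following property. Consider a finite structure on $\G$, and let $0<\eps\le\eps_0$, $0<\lambda_0<L$, $u\in\cB$ and $\Gamma[u]\le g\in L^1(\G)$. Then there is $\phi\in\cB$ such that
\[
\Bigl|\iint G\,\bigl(W_{g\vee\lambda_0}Du-D\phi\bigr)\Bigr|\le\delta\int g\,\omega(g\vee\lambda_0)\qquad\text{whenever }\Gamma^*[G]\le g\,.
\]
Moreover, $\|\phi\|_2+\cE(\phi)$ is bounded in terms of $p$, $q$, $\lambda_0$, $L$ and upper bounds for $\|u\|_2$, $\|u\|_\infty$ and $\cE(u)$.
\end{proposition}

\begin{proof}
Let $\beta=\beta(p,q)$ be a large constant, and assume $\beta^\eps\le2$. In Steps 1 and 2 the constants $C$ do not depend on $\beta$. Put $\lambda_k:=\beta^k\lambda_0$ for $k\in\mathbb Z$, and define $n\ge0$ by $\lambda_n\le L<\lambda_{n+1}$. We write
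\[
\mathbf I:=\int g\,\omega(g\vee\lambda_0)\,,\qquad d_k:=\lambda_k^\eps-\lambda_{k-1}^\eps\,,\qquad J_0:=\int g\,,\qquad J_k:=\int_{\{g>\lambda_k\}}g\quad(k\ge1)\,.
\]
Then $d_{k+1}\le2d_k$ and $\sum_{k=0}^nd_kJ_k\le\mathbf I$.

\emph{Step 1: Successive truncations.} Set $w_0:=u$. For $k\ge1$, Lemma~\ref{l.exist} gives a $\lambda_k$-minimal function $v_k$ such that, with $w_k:=w_{k-1}-v_k$, $S_k:=\{w_k\ne0\}$ and $\cE_k:=\cE(w_k)$,
\begin{equation}\label{e.step}
\cE(v_k)+\lambda_k|S_k|\le\cE_{k-1}\,.
\end{equation}
Let $u_k:=u-w_k=v_1+\dots+v_k$ and $P_k:=\sum_{j=1}^k4^{j-k}\cE_{j-1}$, with $u_0=0$ and $P_0=0$. By convexity, $\Gamma[u_k]\le\sum_j2^{q(k-j+1)}\Gamma[v_j]$. We apply Proposition~\ref{p.tail} to $v_j$ at the level $2^{-(q+1)(k-j+1)}t$. If $\beta^{1/3}\ge4\cdot2^{q+(q+1)/3}$, this gives
\begin{equation}\label{e.uk}
\int(\Gamma[u_k]-t)_+\le C\Bigl(\frac{\lambda_k}t\Bigr)^{1/3}P_k\qquad\text{for all }t>0\,.
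\end{equation}

\emph{Step 2: The remainders.} On edges that do not meet $S_k$ we have $Dv_k=Dw_{k-1}$ and $Dw_k=0$. Cancel these edges in \eqref{e.step} and use \eqref{e.meet}. With $Y_k:=\int_{S_k}\Gamma[w_{k-1}]$, we obtain $\lambda_k|S_k|\le2Y_k$ and $\cE_k\le2^{q+1}Y_k$. The first of these implies
\[
Y_k\le\int(\Gamma[w_{k-1}]-\lambda_k/4)_++Y_k/2\,.
\]
Since $\Gamma[w_{k-1}]\le2^q(g+\Gamma[u_{k-1}])$ and $\beta\ge2^{q+3}$, we deduce from \eqref{e.uk} that
\[
\lambda_k|S_k|+\cE_k\le CJ_{k-1}+C\beta^{-1/3}P_{k-1}\,.
\]
Multiply by $d_k$ and sum. We have $\sum_{k=1}^nd_kP_k\le4\sum_{k=0}^{n-1}d_k\cE_k$ and $\cE_0\le J_0$. Hence the last term can be absorbed once $\beta(p,q)$ is large. We fix such a $\beta$ and conclude that
\begin{equation}\label{e.sum}
\sum_{k=1}^nd_k\bigl(\lambda_k|S_k|+\cE_k+P_k+J_k\bigr)\le C\,\mathbf I\,.
\end{equation}

\emph{Step 3: The test function.} Let $\bar g(x,z):=g(x)\vee g(x+h_z)$, and set
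\[
\phi:=\lambda_0^\eps u+\sum_{k=1}^nd_kw_k\,,\qquad\widetilde W:=\lambda_0^\eps+\sum_{k=1}^nd_k\indc_{\{\bar g>\lambda_k\}}\,.
\]
The stated bounds on $\phi$ follow from $\|w_k\|_\infty\le2^k\|u\|_\infty$, $\cE_k\le2^q\cE_{k-1}$ and \eqref{e.step}. Since $\widetilde W\le W_{g\vee\lambda_0}\le\beta^\eps\widetilde W$, replacing $W_{g\vee\lambda_0}$ by $\widetilde W$ costs at most $C\eps\mathbf I$, by \eqref{e.edge}. It remains to estimate $\sum_{k=1}^nd_k\iint|G||X_k|$, where
\[
X_k:=\indc_{\{\bar g>\lambda_k\}}Du-Dw_k\,.
\]

Fix $\eta\in(0,1)$ and an integer $l\ge1$. We split the edges into three classes and use Young's inequality and \eqref{e.meet} in each. If $\bar g\le\lambda_{k-l}$, then $X_k=-Dw_k$ vanishes unless the edge meets $S_k$. Thus
\[
\iint_{\{\bar g\le\lambda_{k-l}\}}|G||X_k|\le\eta\cE_k+C_\eta\beta^{-l}\lambda_k|S_k|\,.
\]
If $\bar g>\lambda_{k+l}$, then $X_k=Du_k$. We use \eqref{e.uk} with $t=\beta^{l/2}\lambda_k$, together with $|\{g>\lambda_{k+l}\}|\le J_k/\lambda_{k+l}$, to get
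\[
\iint_{\{\bar g>\lambda_{k+l}\}}|G||X_k|\le2\eta J_k+C_\eta\int_{\{g>\lambda_{k+l}\}}\Gamma[u_k]\le2\eta J_k+C_\eta\beta^{-l/6}(J_k+P_k)\,.
\]
The remaining edges meet $A_k:=\{\lambda_{k-l}<g\le\lambda_{k+l}\}$. Their contribution is at most $\eta\cE_k+C_\eta\int_{A_k}g$. A point $x$ lies in at most $2l$ of the sets $A_k$, and for these $k\le n$ we have $d_k\le C\eps\beta^{\eps l}\omega(g(x))$. In view of \eqref{e.sum}, the total error is at most
\[
C\bigl(\eps+\eta+C_\eta\beta^{-l/6}+C_\eta\,l\,\eps\,\beta^{\eps l}\bigr)\mathbf I\,.
\]
Choose first $\eta$, then $l$, and finally $\eps_0$.
\end{proof}

\subsection{Passage to general energies}

\begin{theorem}[Div-curl lemma]\label{t.divcurl}
For every $\delta>0$ there is $\eps_0(\delta,p,q)>0$ with the following property. Consider directions in $\R^n$ satisfying \textup{(A1)}, possibly including $\dagger$, with all exponents in $[p,q]$. Let $u\in\cV$ be scalar, and let $G\in\mathbb L^{r'}$ satisfy $\iint G\,D\varphi=0$ for all $\varphi\in C_c^\infty(\R^n)$. If $\Gamma[u]\vee\Gamma^*[G]\le g\in L^1(\R^n)$, then
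\[
\Bigl|\iint W_g\,G\,Du\Bigr|\le\delta\,I(g)\qquad\text{for all }0<\eps\le\eps_0\text{ and }L>0\,.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l.density}, we may assume that $u$ is bounded with $|\{u\ne0\}|<\infty$, and we have $\iint G\,D\phi=0$ for all $\phi\in\cV$.

\emph{Step 1: Discretization.} For $j\in\mathbb N$ define
\[
D^j_zu:=j\bigl(u(\cdot+e/j)-u\bigr)\,,\qquad D^j_zu:=\indc_{\{|h|>1/j\}}D_zu\,,\qquad D^j_\dagger u:=u
\]
for local directions, jump directions and $\dagger$, respectively. Local edges now have the endpoints $x$ and $x+e/j$. Let $\Gamma_j$, $\Gamma_j^*$ and $W^j$ be the corresponding densities and weights. A difference quotient is an average of translates of the derivative, so $D^ju\to Du$ in $\mathbb L^r$. Consequently $g_j:=g\vee\Gamma_j[u]\vee\Gamma^*_j[G]$ converges to $g$ in $L^1$.

We realize $D^j$ by a finite structure on $\G:=\R^n\times\{\pm1\}$, where the second factor has mass one. For a function $\Phi(x,\iota)$ on $\G$, put $D^j_\dagger\Phi:=\frac12(\Phi(x,\iota)-\Phi(x,-\iota))$. Then every $D_z^j$ is a constant $b_z$ times a difference operator on $\G$. Discard the directions with $b_z=0$, and replace $\mathrm dz$ by the finite measure $|b_z|^r\dd z$ and $G$ by $b_z|b_z|^{-r}G$. This leaves the energy densities, the flux densities and the pairing unchanged.

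Fix $0<\lambda_0<L$ and apply Proposition~\ref{p.gradient} to $\iota u(x)$, $\iota G$ and $g_j(x)$. Let $\Phi_j$ be the resulting function, and set $\phi_j:=\frac12(\Phi_j(\cdot,1)-\Phi_j(\cdot,-1))$. Averaging over $\iota$ gives
\begin{equation}\label{e.approx}
\Bigl|\iint G\,\bigl(W^j_{g_j\vee\lambda_0}D^ju-D^j\phi_j\bigr)\Bigr|\le\delta\int g_j\,\omega(g_j\vee\lambda_0)\,.
\end{equation}
Moreover, $\phi_j$ is bounded in $L^2$ and $D^j\phi_j$ is bounded in $\mathbb L^r$.

\emph{Step 2: The limit.} Along a subsequence, $\phi_j\rightharpoonup\phi$ in $L^2$ and $D^j\phi_j\rightharpoonup X$ in $\mathbb L^r$. We test with $\psi(x)\indc_{Z'}(z)$, where $\psi\in C_c^\infty$ and $Z'$ is a set of finite measure on which $|e|$, respectively $1/|h|$, is bounded. Moving the difference operators onto $\psi$ shows that $X=D\phi$. Hence $\phi\in\cV$ and $\iint G\,D^j\phi_j\to\iint G\,D\phi=0$.

The weights in \eqref{e.approx} are bounded, and for each $z$ they converge in measure to $W_{g\vee\lambda_0}$. We may therefore let $j\to\infty$, and then $\lambda_0\to0$, by dominated convergence.
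\end{proof}

\section{Proof of the main results}\label{s.proof}

\subsection{The time derivative}

We regard the spatial directions, possibly including $\dagger$, as directions in $\R^{d+1}$.

\begin{proposition}\label{p.parabolic}
For every $\delta>0$ there is $\eps_0(\delta,p,q,N)>0$ with the following property. Let $u\in\cV$ and $\ba\in\mathbb L^{r'}$ be $\R^N$-valued and satisfy \eqref{e.weak} in $\R^{d+1}$. Let $\Gamma[u]+\Gamma^*[\ba]\le f_0\in L^1(\R^{d+1})$. Then there is $g\in L^1(\R^{d+1})$ with $g\ge f_0+\Theta[u]$ such that, for all $0<\eps\le\eps_0$ and $L>0$,
\[
I(g)\le C(p,q,N)\,I(f_0)\,,\qquad\Bigl|\iint W_g\,\ba\cdot Du\Bigr|\le\delta\,I(f_0)\,.
\]
\end{proposition}

\begin{proof}
Let $H$ and $\cM$ act in the time variable. The operator $H$ commutes with $D$ and is bounded on $L^r(\R)$ uniformly for $r\in[p,q]$, so $Hu\in\cV$.

\emph{Step 1: Half a time derivative.} Let $\vartheta$ be an even mollifier in time. By Lemma~\ref{l.density} we may test \eqref{e.weak} with $\vartheta*\vartheta*Hu$. Plancherel's theorem in time then gives
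\[
\int|\xi|\,|\hat\vartheta|^2|\hat u|^2\le C\iint\bigl(|\ba|^{r'}+|Du|^r\bigr)\,.
\]
Since $\int_\R|e^{i\xi y}-1|^2y^{-2}\dd y=2\pi|\xi|$, it follows that $\Theta[u]$ and $\Theta[Hu]$ are integrable.

We add to $Z$ the time jumps $D_yu:=u(x,t+y)-u(x,t)$, with exponent $2$ and measure $\mathrm dy/(2\pi y^2)$. Integration over these new edges is denoted by $\iint'$. The enlarged family satisfies (A1), with exponents in $[p\wedge2,q\vee2]$. Comparing symbols, we see that
\[
-\int u\cdot\partial_t\varphi=\iint'HD_yu\cdot D_y\varphi\,.
\]
Thus each component of the flux $G:=(\ba,HD_yu)$ is divergence free in the sense of Theorem~\ref{t.divcurl}.

\emph{Step 2: Two applications of the div-curl lemma.} Set
\[
f_1:=f_0+\Gamma[Hu]+\Theta[u]+\Theta[Hu]\,,\qquad g:=\bigl(\cM\sqrt{f_1}\bigr)^2\,,\qquad W:=W_g\,.
\]
For fixed $x$ and a fixed direction, the function $t\mapsto W$ is of the form considered in Lemma~\ref{l.weights}. We pair $G$ with $u$ and with $Hu$, componentwise. Given $\delta_1>0$, Theorem~\ref{t.divcurl} yields for small $\eps$
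\begin{align}
\Bigl|\iint W\ba\cdot Du+\iint'W\,HD_yu\cdot D_yu\Bigr|&\le\delta_1I(g)\,,\label{e.first}\\
\Bigl|\iint W\ba\cdot DHu+\iint'W\,|HD_yu|^2\Bigr|&\le\delta_1I(g)\,.\label{e.second}
\end{align}
By \eqref{e.hilbert} and \eqref{e.edge}, $\iint W|DHu|^r\le C\int f_0\,\omega(g)$. Since $H^2=-1$, we infer from \eqref{e.hilbert}, \eqref{e.second} and Young's inequality that
\[
\iint'W|D_yu|^2\le C\iint'W|HD_yu|^2\le C\delta_1I(g)+C\int f_0\,\omega(g)\,.
\]
Combining these bounds with Lemma~\ref{l.weights}, we find
\[
I(g)\le CI(f_1)\le C\int f_1\,\omega(g)\le C\delta_1I(g)+C\int f_0\,\omega(g)\,.
\]
As $I(g)<\infty$, \eqref{e.young} gives $I(g)\le CI(f_0)$ once $\delta_1$ is small. Finally, by the second inequality in \eqref{e.hilbert}, the time integral in \eqref{e.first} is at most $C\eps I(g)$ in absolute value. Hence $|\iint W\ba\cdot Du|\le C(\delta_1+\eps)I(f_0)$, which proves the claim.
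\end{proof}

\subsection{Proof of Theorem~\ref{t.global}}

Apply Proposition~\ref{p.parabolic} with $f_0:=(1+\Lambda)\Gamma[u]+f$. The weight $W_g$ is the same for all local directions at a given point. Therefore (A2), (A3) and \eqref{e.edge} give
\[
\Lambda^{-1}\int\Gamma[u]\,\omega(g)\le\delta I(f_0)+2\int f\,\omega(g)\,.
\]
We use $g\ge\Gamma[u]$ on the left and \eqref{e.young} on the right. This yields $I(\Gamma[u])\le C\delta I(f_0)+C\delta^{-1}I(f)$. Since $I(f_0)\le CI(\Gamma[u])+CI(f)<\infty$, a small choice of $\delta(\data)$ leads to
\[
I(\Gamma[u]+\Theta[u])\le I(g)\le CI(f_0)\le C\int f^{1+\eps}\,.
\]
Let $L\to\infty$. \qed

\subsection{Proof of Theorem~\ref{t.local}}

Let $\bar q:=q\vee2$ and $r_0:=(m+\bar q)/2$. We take $\eps\le\sigma\wedge1$ so small that
\begin{equation}\label{e.eps}
r_0(1+\eps)\le m\qquad\text{and}\qquad r_0'(1+\eps)\le q'\,.
\end{equation}
One more restriction on $\eps$ will come from Proposition~\ref{p.parabolic}. Denote by $\mathbf D$ the integral on the right side of \eqref{e.local}, and put $\gamma_\varrho:=\indc_{Q_\varrho}\Gamma_{B_\varrho}[u]$.

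\emph{Step 1: Localization.} Let $R/2\le R_1<R_2\le R$ and $\theta:=R/(R_2-R_1)$. Choose $\chi\in C_c^\infty(Q_{R_2};[0,1])$ with $\chi=1$ on $Q_{R_1}$, $|\nabla\chi|\le2\theta/R$ and $|\partial_t\chi|\le2\theta^2/R^2$. Then
\begin{equation}\label{e.cutoff}
\int_Z\sup_{x,t}|D_z\chi|^r\dd z+\sup|\partial_t\chi|\le C\theta^{\bar q}k_R\,.
\end{equation}
On an edge, let $\chi_-$ be the smaller of the two values of $\chi$, and let $x_+$ be an endpoint where the larger is attained. The product rule reads
\[
D(\chi\varphi)=\chi_-D\varphi+\varphi(x_+)D\chi\,.
\]
Set $\tilde u:=\chi u$ and $Y:=u(x_+)D\chi$, so that $D\tilde u=\chi_-Du+Y$. Testing \eqref{e.weak} with $\chi\varphi$ gives
\[
-\int\tilde u\cdot\partial_t\varphi+\iint\chi_-\ba\cdot D\varphi+\int b\cdot\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\R^{d+1};\R^N)\,.
\]
Here $b$ vanishes outside $Q_R$, and $|b|\le|u||\partial_t\chi|+2[\,|\ba||D\chi|\,]$. For $\varsigma\ge1$, Young's inequality gives $\varsigma[\,|\ba||D\chi|\,]\le\Gamma^*[\ba]+\varsigma^q\Gamma[\chi]$. We choose $\varsigma:=(1+\Gamma^*[\ba])^{1/q}$ and obtain
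\begin{equation}\label{e.b}
|b|\le C\theta^{\bar q}k_R\bigl(|u|+(1+\Gamma[u]+f)^{1/q'}\bigr)\indc_{Q_R}\,.
\end{equation}

Now add the direction $\dagger$ with exponent $r_0$. Let $\tilde\ba:=\chi_-\ba$ on $Z$ and $\tilde\ba:=b$ on $\dagger$. The pair $(\tilde u,\tilde\ba)$ solves \eqref{e.weak} in $\R^{d+1}$. The factor $\chi_-$ vanishes unless both endpoints lie in $Q_{R_2}$. Hence, for the enlarged family of directions,
\[
\Gamma[\tilde u]+\Gamma^*[\tilde\ba]\le f_0:=C(\gamma_{R_2}+\psi)\,,\qquad\psi:=f\indc_{Q_R}+[\,|Y|^r\,]+|\tilde u|^{r_0}+|b|^{r_0'}\,.
\]
With $\zeta:=(1+|u|^q)\indc_{Q_R}$ we have $|Y|^r\le(\zeta(x,t)+\zeta(x+h_z,t))\sup|D_z\chi|^r$. Minkowski's inequality and \eqref{e.cutoff} therefore show that
\[
\bigl\|[\,|Y|^r\,]\bigr\|_{L^\alpha}\le C\theta^{\bar q}k_R\|\zeta\|_{L^\alpha}\qquad\text{for }\alpha\in\{1,1+\eps\}\,.
\]
Together with \eqref{e.eps}, \eqref{e.b} and $r_0'<2$, this gives $\psi\in L^1(\R^{d+1})$ and
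\begin{equation}\label{e.psi}
\int\psi^{1+\eps}\le C\theta^{4\bar q}k_R^4\,\mathbf D\,.
\end{equation}

\emph{Step 2: Hole filling.} Apply Proposition~\ref{p.parabolic} to $(\tilde u,\tilde\ba)$, with exponents in $[p,r_0]$. We obtain $g\ge f_0$ such that $I(g)\le CI(f_0)$ and
\[
\iint W_g\chi_-^2\,\ba\cdot Du+\iint W_g\chi_-\ba\cdot Y+\int\omega(g)\,b\cdot\tilde u\le\delta I(f_0)\,.
\]
By (A2), (A3) and \eqref{e.edge}, the first term is at least $\Lambda^{-1}\int\gamma_{R_1}\omega(g)-2\int\psi\,\omega(g)$. By Young's inequality, the other two are bounded in absolute value by $\delta I(g)+C_\delta\int\psi\,\omega(g)$. Using $g\ge\gamma_{R_1}$ and \eqref{e.young}, we arrive at
\[
I(\gamma_{R_1})\le C\delta I(f_0)+C_\delta I(\psi)\le C\delta I(\gamma_{R_2})+C_\delta\int\psi^{1+\eps}\,.
\]
We fix $\delta(\data,m)$ so that $C\delta\le1/2$. This determines the last restriction on $\eps$. By \eqref{e.psi},
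\[
I(\gamma_{R_1})\le\frac12I(\gamma_{R_2})+Ck_R^4\Bigl(\frac R{R_2-R_1}\Bigr)^{4\bar q}\mathbf D\,.
\]
The function $\varrho\mapsto I(\gamma_\varrho)$ is bounded by $L^\eps\mathbf D$. Lemma~\ref{l.iteration} gives $I(\gamma_{R/2})\le Ck_R^4\mathbf D$, and \eqref{e.local} follows as $L\to\infty$. \qed

\subsection{Proof of Corollary~\ref{c.mixed}}

Let $\mu$ be the standard Gaussian measure in $e$, with $r=p_1$. Let $\nu:=|h|^{-d-sp_2}\dd h$, with $r=p_2$. Then
\[
\Gamma[u]=c(p_1)|\nabla u|^{p_1}+\int_{\R^d}\frac{|u(x+h,t)-u(x,t)|^{p_2}}{|h|^{d+sp_2}}\dd h\,,
\]
which is locally integrable by assumption. Equation \eqref{e.mixed} takes the form \eqref{e.weak} with
\[
\ba:=\bigl(\mathbf A-|F|^{p_1-2}F\bigr)\cdot e\qquad\text{and}\qquad\ba:=\mathbb K(x,x+h,t)|h|^{d+sp_2}|D_zu|^{p_2-2}D_zu
\]
on local and jump directions, respectively. Conditions (A2) and (A3) hold with $f=C|F|^{p_1}$ and with constants depending only on $p_1,p_2,\Lambda$.

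If $u$ is locally bounded, apply Theorem~\ref{t.local} with $m=p_1+p_2+2$. Otherwise we use the Gagliardo-Nirenberg inequality on a ball $B$ (see \cite{BM19}),
\[
\|v\|_{L^m(B)}^m\le C\|v\|_{W^{a,r}(B)}^r\|v\|_{L^2(B)}^{m-r}\,,\qquad m=\frac{r(d+2a)}d\,,
\]
with whichever of $(a,r)=(1,p_1)$ and $(a,r)=(s,p_2)$ gives the larger $m$. Integration in time yields $u\in L^m_{\loc}(\Omega_T)$. By hypothesis $m>\max\{p_1,p_2,2\}$, so Theorem~\ref{t.local} applies. \qed

\end{document}
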